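# Exact results for the forward–backward inversion in $p$-O collisions at LHC energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** From a three-source model with fitted parameters, Li and Wolschin predict that the higher maximum of the charged-hadron pseudorapidity distribution in 9.618 TeV $p$-O collisions passes to the proton-going side in peripheral events. We prove this inversion for the single-collision limit, independently of all model parameters, and show that it needs no enhanced nuclear gluon field. With an effective Jacobian, we obtain sharp bounds on the ratio of the maxima for arbitrary rapidity distributions. For additive sources the inversion occurs only once. For a tilted Gaussian we derive the critical participant number in closed form, for any hadron masses and transverse-momentum spectra, and find 2.1–2.6 in $p$-O. We also bound the effect of the centrality selection.

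## Introduction

Charged-hadron pseudorapidity distributions in asymmetric collisions have two maxima of unequal height. The three-source relativistic diffusion model describes them in d-Au [1] and in $p$-Pb, where Schulz and Wolschin found that the higher maximum changes sides towards peripheral collisions [2].

Li and Wolschin [3] have adapted the model to preliminary ALICE data for $p$-O at $\sqrt{s_{NN}}=9.618$ TeV [4] and predict the same inversion. They attribute it to the scattering of the proton's valence quarks on the strong gluon field of oxygen. Their prediction rests on numerical solutions with parameters set in each centrality class. It gives neither a criterion for the onset of the inversion nor a bound on its size.

Several related ideas are well established. Participants contribute additively in the wounded-nucleon model [5], and a linear tilt in rapidity goes back to Refs. [6]. Shifted symmetric distributions were applied to $p$-A data in Refs. [7], and rapidity-dependent saturation scales in Refs. [8]. ALICE describes its $p$-Pb data by a shifted, linearly tilted Gaussian with an effective Jacobian [9], and has documented the bias caused by centrality estimators [10].

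In this Letter, we combine these ingredients to derive the existence, uniqueness, location and size of the inversion. To our knowledge, these results have not been obtained before. All numbers below are direct evaluations of the formulas; we perform no simulation and no fit to $p$-O data.

## Three-source model

Let $y$ be the laboratory rapidity, positive in the proton direction. The rapidity in the nucleon-nucleon frame is $u=y-\Delta$, with $\Delta=\frac12\ln(A/Z)$. This is $0.347$ for oxygen and $0.465$ for lead. The model of Ref. [3] adds two fragmentation sources and a central source,

$$f(u)\equiv\frac{dN_\text{ch}}{du}=N^1_\text{ch}R_1(u,t)+N^2_\text{ch}R_2(u,t)+f_{gg}(u).\tag{1}$$

Each $R_i$ obeys a Fokker–Planck equation with drift $(u_\text{eq}-u)/\tau_y$ and constant diffusion coefficient $D_y$. For any initial condition, its solution is the Uhlenbeck–Ornstein integral [11]

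$$R(u,t)=\int du_0\,k(u,u_0)R(u_0,0),\qquad k=\frac{1}{\sqrt{2\pi}\,\Sigma}\exp\left[-\frac{\big(u-u_\text{eq}-(u_0-u_\text{eq})e^{-t/\tau_y}\big)^2}{2\Sigma^2}\right],\tag{2}$$

with $\Sigma^2=D_y\tau_y(1-e^{-2t/\tau_y})$.

### Initial conditions

As in Ref. [3], we do not distinguish protons from neutrons. In a single nucleon-nucleon collision the two color-glass initial states are then mirror images, the transport parameters are equal, and $u_\text{eq}=0$. Since $k(-u,-u_0)=k(u,u_0)$, we have $R_2(u,t)=R_1(-u,t)$ at all times. Moreover,

$$R_1(u,t)-R_1(-u,t)=\int_0^\infty du_0\,[k(u,u_0)-k(-u,u_0)]\,[R_1(u_0,0)-R_1(-u_0,0)].\tag{3}$$

The first bracket is positive for $u>0$. A source that initially favors its own hemisphere at every $|u|$ therefore continues to do so.

### Central source

The gluon-gluon source of Ref. [3] has two terms, weighted by the participant numbers $N_1$ and $N_2$. They differ only by the exchange of $x_{1,2}=(m_T/\sqrt{s_{NN}})\,e^{\pm u}$. Hence, for any gluon distributions,

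$$f_{gg}(u)=N_1G(u)+N_2G(-u).\tag{4}$$

We also consider conventional $k_T$ factorization [8]. There the yield at fixed $p_T$ depends on rapidity only through a symmetric function of the two saturation scales, $Q_p^2=Q_0^2x_1^{-\lambda}$ and $Q_A^2=\kappa Q_0^2x_2^{-\lambda}$. The factor $\kappa$ measures the strength of the nuclear gluon field. Large-$x$ factors $(1-x)^4$ are omitted; for $|y|\le2$ and $m_T\le1$ GeV they differ from one by less than 1%. The scales can be written as

$$Q^2_{p,A}=\bar Q^2e^{\mp\lambda(y-y_0)},\qquad y_0=\Delta-\frac{\ln\kappa}{2\lambda},\tag{5}$$

with $\bar Q$ independent of $y$. Reflection about $y_0$ exchanges them. As $y_0$ does not depend on $p_T$, the $p_T$-integrated yield is symmetric about $y_0$.

### Superposition of the sources

Suppose that the nucleus acts on the fragmentation sources only through its number of participants. Eqs. (1) and (4) then take the wounded-nucleon form [5]

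$$f(u)=F(u)+\nu F(-u),\tag{6}$$

where $F$ is the emission of one participant. A single collision has $\nu=1$, and $f$ is even.

Eq. (6) survives event-by-event fluctuations. Give the proton and the $n\ge1$ oxygen participants independent, identically distributed strengths $\omega_0,\dots,\omega_n$, and set $\Omega=\omega_1+\dots+\omega_n$. Let an event enter a centrality class with probability $h(n,\alpha\omega_0+\beta\Omega)$. Here $\alpha$ and $\beta$ are the yields of $F(u)$ and $F(-u)$ in the centrality detector. We assume that, at fixed strengths, the detector signal is independent of the emission at the maxima. Up to normalization, the class then obeys Eq. (6) with

$$\nu=\langle\Omega h\rangle/\langle\omega_0h\rangle .\tag{7}$$

There are three cases of interest.

*Impact-parameter classes.* Here $h$ depends only on $n$, so $\nu=\langle N_\text{part}\rangle-1$.

*A balanced estimator, $\alpha=\beta$.* The exchange $\omega_0\leftrightarrow\omega_1$ leaves $h$ unchanged. Thus $\langle\Omega h\rangle\ge\langle\omega_1h\rangle=\langle\omega_0h\rangle$, and $\nu\ge1$.

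*An estimator on the oxygen side, $\beta>\alpha$.* Let $\ln\omega$ have a log-concave density $g$, as it does for gamma and log-normal strengths. Then

$$\nu\ge\alpha/\beta .\tag{8}$$

To prove this, set $X_0=\ln\alpha\omega_0$ and $X_1=\ln\beta\omega_1$. Their joint density is $P(X_0,X_1)=g(X_0-\ln\alpha)\,g(X_1-\ln\beta)$. For $X_1>X_0$, exchanging $X_0$ and $X_1$ moves the two arguments of $g$ apart at fixed sum. Log-concavity gives $P(X_0,X_1)\ge P(X_1,X_0)$. Since $h$ is symmetric in $X_0$ and $X_1$, at fixed values of the other variables

$$\langle(\beta\omega_1-\alpha\omega_0)h\rangle=\int_{X_1>X_0}dX_0\,dX_1\,(e^{X_1}-e^{X_0})\,h\,[P(X_0,X_1)-P(X_1,X_0)]\ge0 .$$

Together with $\Omega\ge\omega_1$, this proves Eq. (8).

The bound is optimal. Take $n=1$, gamma strengths of scale $\theta$, and the no-hit probability $h=e^{-\alpha\omega_0-\beta\omega_1}$. Then $\nu=(1+\theta\alpha)/(1+\theta\beta)$, which tends to $\alpha/\beta$ for large $\theta$.

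## Pseudorapidity distributions

A hadron with $\gamma=m_T/p_T>1$ has $\sinh\eta=\gamma\sinh y$. Thus $y$ has the sign of $\eta$, and $|y|\le|\eta|$. The Jacobian is the laboratory velocity,

$$\frac{dy}{d\eta}=v(y)=\sqrt{1-\frac{\varepsilon}{\cosh^2y}},\qquad\varepsilon=\frac{m^2}{m_T^2}=1-\gamma^{-2},\tag{9}$$

which increases strictly with $|y|$. Summing over species,

$$\rho(\eta)\equiv\frac{dN_\text{ch}}{d\eta}=\int d\gamma\;v(y)\,f(y-\Delta,\gamma).\tag{10}$$

We call Eq. (10) the *full kinematics*. The *effective Jacobian*, used for example in Ref. [9], assigns one value of $\gamma$ to all hadrons.

Let $M_+$ and $M_-$ be the largest values of $\rho$ in the forward and backward hemispheres, attained at $\eta_+>0$ and $-\eta_-<0$. Inversion means $M_+>M_-$.

**Effective Jacobian.** Let $y_\pm>0$ correspond to $\eta_\pm$, and define

$$r(u)=\frac{f(u)}{f(-u)},\qquad K(y)=\frac{v(y+2\Delta)}{v(y)}>1\quad(y\ge0).$$

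The backward maximum is $M_-=v(y_-)f(-y_--\Delta)$. Its mirror point in the nucleon-nucleon frame has laboratory rapidity $y_-+2\Delta$, so $M_+\ge v(y_-+2\Delta)f(y_-+\Delta)$.

Likewise, the mirror point of the forward maximum lies at $2\Delta-y_+$. If $y_+\ge2\Delta$, it is in the backward hemisphere, and $M_-\ge v(y_+-2\Delta)f(\Delta-y_+)$. Therefore, for every continuous positive $f$,

$$K(y_-)\,r(y_-+\Delta)\;\le\;\frac{M_+}{M_-}\;\le\;K(y_+-2\Delta)\,r(y_+-\Delta).\tag{11}$$

Only the upper bound requires $y_+\ge2\Delta$. The two bounds coincide when the maxima are mirror points, as in the limit of two narrow peaks at $\pm u$. Neither can be improved without restricting $f$.

Eq. (11) separates the dynamical asymmetry $r$ from the kinematic factor $K$. The latter arises because the forward member of a mirror pair is faster in the laboratory.

**Full kinematics.** For $\eta>0$,

$$\rho(\eta)-\rho(-\eta)=\int d\gamma\;v(y)\,[f(y-\Delta,\gamma)-f(-y-\Delta,\gamma)],\qquad0<y\le\eta .\tag{12}$$

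Suppose that $f(u,\gamma)$ is even in $u$ and strictly decreasing in $|u|$ for $|u|\le\eta_-+\Delta$. The integrand at $\eta_-$ is then positive, and $M_+\ge\rho(\eta_-)>M_-$.

The size of the effect can also be related to a measurable quantity. Differentiating Eq. (10) at fixed smooth $f$, with $v=dy/d\eta$, gives

$$\partial_\Delta\rho+\partial_\eta\big(\langle1/v\rangle\,\rho\big)=0,$$

where the average is over the hadrons at $\eta$. At an isolated nondegenerate maximum, $d\ln M_+/d\Delta=-\partial_\eta\langle1/v\rangle$. For even $f$ we have $M_-(\Delta)=M_+(-\Delta)$, so

$$\ln\frac{M_+}{M_-}=-2\Delta\,\partial_\eta\langle1/v\rangle+O(\Delta^3).\tag{13}$$

The derivative is taken at the forward maximum of the unshifted, $pp$-like distribution.

## Results

**Existence and size.** In the single-collision limit $r\equiv1$. With the effective Jacobian, Eq. (11) gives $M_+/M_-\ge K(y_-)>1$. The inversion thus occurs for every choice of parton distributions, saturation scale and transport parameters. Eq. (12) gives the same conclusion in the full kinematics for single-peaked rapidity distributions. In neither case is the gluon field of the target stronger than that of the proton.

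Now suppose that additional collisions favor the oxygen side, so that $r(y_+-\Delta)\le1$. Then $M_+/M_-\le K(y_+-2\Delta)$. With $T=\tanh y$,

$$\frac{d\ln v}{dy}=\frac{\varepsilon T(1-T^2)}{1-\varepsilon+\varepsilon T^2}.$$

This increases with $\varepsilon$ and decreases with $y$ for $T^2\ge1/3$, that is, for $y\ge0.66$. The same is therefore true of $K$. For an effective $p_T/m\ge1.2$ (cf. Fig. 4 of Ref. [9]), we obtain in $p$-O

$$\frac{M_+}{M_-}<1.12\ \ \text{if }\eta_+\ge1.6,\qquad\qquad\frac{M_+}{M_-}<1.07\ \ \text{if }\eta_+\ge2,\tag{14}$$

whatever the shape of $f$.

**Uniqueness.** In Eq. (6), let $q(u)=F(-u)/F(u)$ and $\nu'>\nu$. The ratio $f_{\nu'}/f_\nu=(1+\nu'q)/(1+\nu q)$ increases with $q$.

Suppose there is a constant $q_0$ with $q\le q_0$ for the hadrons at the forward maxima and $q>q_0$ for those at the backward maxima. Set $c=(1+\nu'q_0)/(1+\nu q_0)$. Evaluating both distributions at the forward maximum of $\rho_{\nu'}$ gives $M_+(\nu')\le cM_+(\nu)$. Evaluating them at the backward maximum of $\rho_\nu$ gives $M_-(\nu')>cM_-(\nu)$. Hence $M_+/M_-$ decreases strictly with $\nu$ and crosses one at most once.

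Such a $q_0$ exists in two situations:

- With the effective Jacobian, $q_0=1$ works if $F(u)>F(-u)$ for $u>0$ and $y_+\ge\Delta$. This property of $F$ is preserved by addition of sources and, by Eq. (3), by the diffusion.
- In the full kinematics, $q_0=q(-\Delta)$ works if $q$ is a strictly decreasing function of $u$ alone.

**Critical centrality.** Let the maxima lie in $|\eta|\le\eta_0$. For Eq. (6), the bracket in Eq. (12) equals $[F(\Delta+y)-F(\Delta-y)]\,(\Lambda-\nu)$, with

$$\Lambda(y,\gamma)=\frac{F(y-\Delta)-F(-y-\Delta)}{F(\Delta+y)-F(\Delta-y)}.\tag{15}$$

Assume the denominator is positive for $0<y\le\eta_0$. If $\nu<\inf\Lambda$, then $M_+\ge\rho(\eta_-)>M_-$. If $\nu>\sup\Lambda$, then $M_-\ge\rho(-\eta_+)>M_+$. The critical value $\nu_c$ therefore lies between the extremes of $\Lambda$.

For a tilted Gaussian [6, 9] this interval is very narrow. Take $F\propto e^{-u^2/2\sigma^2}(1+u/Y)$ for $|u|\le\eta_0+\Delta<Y$, with an arbitrary $\gamma$-dependent prefactor. Then

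$$\ln\frac{f(y-\Delta)}{f(-y-\Delta)}=\frac{2\Delta y}{\sigma^2}-2\operatorname{artanh}(By),\qquad B=\frac{w}{Y+w\Delta},\quad w=\frac{\nu-1}{\nu+1}.\tag{16}$$

If $B\ge\Delta/\sigma^2$, the right-hand side is negative for all $0<y\le\eta_0$. If $B<\tanh(\Delta\eta_0/\sigma^2)/\eta_0$, it is positive there, because $\operatorname{artanh}(x)/x$ increases for $x>0$. The unique crossing thus satisfies

$$1-\frac13\Big(\frac{\Delta\eta_0}{\sigma^2}\Big)^2\le\frac{B_c\,\sigma^2}{\Delta}\le1 .\tag{17}$$

Since $f\propto(1-By)\,e^{-(y-\Delta)^2/2\sigma^2}$, this criterion applies directly to the fit function of Ref. [9], in any centrality class.

For impact-parameter classes, $w=1-2/\langle N_\text{part}\rangle$. Provided $\sigma^2>\Delta^2+\Delta Y$, the inversion occurs below

$$\boxed{\;N_\text{part}^{c}=\frac{2(\sigma^2-\Delta^2)}{\sigma^2-\Delta^2-\Delta Y}\;}\tag{18}$$

Hadron masses and $p_T$ spectra have dropped out. For $\eta_0=3$, $\sigma\ge4$ and $Y=y_\text{beam}=9.235$, Eq. (17) limits the error of Eq. (18) to $10^{-3}$. For $\Delta=0$ the threshold is 2, and no class is inverted.

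The Gaussian can be replaced by any even profile $S(u,\gamma)$, because

$$\ln\frac{S(y-\Delta)}{S(y+\Delta)}=-\int_{-\Delta}^{\Delta}ds\int_0^y ds'\,(\ln S)''(s+s').$$

If $\sigma_2^{-2}\le-(\ln S)''\le\sigma_1^{-2}$, the threshold lies between the values of Eq. (18) at $\sigma_2$ and $\sigma_1$, to the same accuracy.

Table 1 evaluates Eq. (18) for widths $\sigma=4$–$7$, which we take as input. One choice of tilt is $Y=y_\text{beam}$ [6]. A second is calibrated on minimum-bias $p$-Pb data at 5.02 TeV, where $y_\text{beam}=8.59$ and $\langle N_\text{part}\rangle=7.9$. ALICE measured a ratio of $1.19\pm0.05$ between the Pb-going and $p$-going densities at $|\eta|=2$ [12]. We solve Eq. (16) for $Y$ with $p_T/m=1.5$, so that $y=1.824$, and carry $Y/y_\text{beam}$ and $\sigma$ over to $p$-O.

*Table 1. Critical participant number in $p$-O. The error of the $p$-Pb ratio shifts the last row by less than 0.15.*

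| $\sigma$ | 4 | 5 | 6 | 7 |
|---|---|---|---|---|
| $N^c_\text{part}$ for $Y=y_\text{beam}$ | 2.50 | 2.30 | 2.20 | 2.14 |
| calibrated $Y/y_\text{beam}$ | 1.10 | 1.28 | 1.40 | 1.49 |
| $N^c_\text{part}$ for calibrated $Y$ | 2.57 | 2.39 | 2.29 | 2.22 |

All thresholds lie below the value 2.7 of the 50–60% class. For these inputs, at most the last of the eight impact-parameter classes is inverted. Table 2 shows the resulting asymmetries.

*Table 2. Forward-to-backward ratio from Eq. (16) for $\sigma=5$, $Y=11.8$ and $p_T/m=1.5$, with participant numbers from Ref. [3]. A single collision gives 1.05.*

| cent. [%] | 0–5 | 5–10 | 10–20 | 20–30 | 30–40 | 40–50 | 50–60 | 60–90 |
|---|---|---|---|---|---|---|---|---|
| $\langle N_\text{part}\rangle$ | 6.9 | 6.2 | 5.2 | 4.2 | 3.5 | 3.0 | 2.7 | 2.3 |
| $\rho(2)/\rho(-2)$ | 0.85 | 0.86 | 0.87 | 0.90 | 0.92 | 0.95 | 0.97 | 1.01 |

**Threshold in $k_T$ factorization.** The conventional gluon source of Eq. (5) is symmetric about $y_0$. With the effective Jacobian, the lower bound in Eq. (11) applies with $y_0$ in place of $\Delta$. Together with its mirror image, it shows that $M_+-M_-$ has the sign of $y_0$. For this source and any shape of the gluon distribution,

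$$M_+>M_-\quad\Longleftrightarrow\quad\kappa<(A/Z)^\lambda .\tag{19}$$

With $\lambda=0.288$, the limit is 1.22 for oxygen and 1.31 for lead. In this source a stronger nuclear field removes the inversion. The usual identification $\kappa=N_\text{part}-1$ gives $N^c_\text{part}=2.22$ in $p$-O, an independent estimate within the range of Table 1.

**Centrality selection.** The ALICE classes are defined with a detector on one side only [4]. Their $\nu$ is given by Eq. (7) and need not equal $\langle N_\text{part}\rangle-1$, so Table 2 does not apply to them directly.

Let the linear tilt extend over an oxygen-side detector, and let $\zeta=(\beta-\alpha)/(\beta+\alpha)$. This is the mean of $|u|/Y$ over the acceptance, weighted with the Gaussian profile. Eq. (8) gives $w\ge-\zeta$. The ratio $\rho(\eta)/\rho(-\eta)$ is a weighted mean of the exponential of Eq. (16) over $0<y\le\eta$. Hence, in the full kinematics and in every class,

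$$\frac{\rho(\eta)}{\rho(-\eta)}\le\exp\left[\frac{2\Delta\eta}{\sigma^2}+2\operatorname{artanh}\frac{\zeta\eta}{Y-\zeta\Delta}\right].\tag{20}$$

For impact-parameter classes and balanced estimators, $\nu\ge1$ and the bound holds with $\zeta=0$. With $\sigma\ge4$ and $Y\ge y_\text{beam}$, it limits $\rho(2)/\rho(-2)$ to 1.091. For any detector within $-5\le\eta<0$, the limit is 1.42. A one-sided selection can thus produce a much larger inversion without any nuclear modification of the sources.

**Comparison with the fitted parameters.** For the 60–90% class, Table 2 of Ref. [3] implies $N^1_\text{ch}\simeq26$ and $N^2_\text{ch}\simeq4.6$. Since $\langle n\rangle=1.3$, at least 70% of these events are single collisions, for which the two yields are equal. The remaining events would need a mean forward excess of at least 70 hadrons. Yet the entire proton-going source contains at most 46 hadrons in any class of that table.

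The fitted yields therefore do not approach the mirror-symmetric limit. They may be absorbing a selection bias, but we cannot decide this without the data at larger $|\eta|$.

## Conclusions

We have shown that the inversion predicted in Ref. [3] follows, in the single-collision limit, from the motion of the nucleon-nucleon frame and the Jacobian. Eq. (11) bounds the ratio of the maxima sharply for any rapidity distribution when the effective Jacobian is used. For additive sources that favor their own hemisphere the inversion occurs only once, and Eq. (18) locates it for a tilted Gaussian. The numerical range $N^c_\text{part}=2.1$–$2.6$ depends on the stated widths and tilts, and does not include nuclear modifications of the emission function.

A higher forward maximum in peripheral $p$-O data would thus not in itself support the gluon-field mechanism. That mechanism is not excluded, and Eq. (11) provides a test for it. A ratio $M_+/M_-$ above $K(y_+-2\Delta)$, measured with a balanced centrality estimator, would signal a forward excess in the nucleon-nucleon frame that neither kinematics nor additive participants can supply.

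## References

[1] G. Wolschin, M. Biyajima, T. Mizoguchi and N. Suzuki, Phys. Lett. B **633** (2006) 38.

[2] P. Schulz and G. Wolschin, Phys. Rev. C **110** (2024) 044910.

[3] C. Li and G. Wolschin, *Particle production in p-O collisions at LHC energy*, arXiv:2608.25501.

[4] M. Urioni (ALICE), contribution to Initial Stages 2025; A. Modak (ALICE), arXiv:2604.07184.

[5] A. Białas, M. Błeszyński and W. Czyż, Nucl. Phys. B **111** (1976) 461; A. Białas and W. Czyż, Acta Phys. Pol. B **36** (2005) 905. For fluctuating source strengths, see M. Rohrmoser and W. Broniowski, arXiv:1909.01702.

[6] S. J. Brodsky, J. F. Gunion and J. H. Kühn, Phys. Rev. Lett. **39** (1977) 1120; A. Adil and M. Gyulassy, Phys. Rev. C **72** (2005) 034907.

[7] P. Steinberg, arXiv:nucl-ex/0703002; G. Martínez-García, arXiv:1408.3108.

[8] D. Kharzeev, E. Levin and M. Nardi, Nucl. Phys. A **730** (2004) 448; L. McLerran and M. Praszałowicz, arXiv:1507.05976.

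[9] ALICE Collaboration, Phys. Lett. B **845** (2023) 137730, arXiv:2204.10210.

[10] ALICE Collaboration, Phys. Rev. C **91** (2015) 064905.

[11] G. E. Uhlenbeck and L. S. Ornstein, Phys. Rev. **36** (1930) 823.

[12] ALICE Collaboration, Phys. Rev. Lett. **110** (2013) 032301, arXiv:1210.3615.
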